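\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\defi}{\coloneqq}

\title{The Brownian scaling limit for jeu de taquin paths and bumping routes in Plancherel-random Young tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}
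\subjclass[2020]{Primary 60C05; Secondary 60F17, 60K35, 05E10}
\keywords{Jeu de taquin, Schensted insertion, Plancherel measure, second class particle, coalescing Brownian motions}

\begin{document}

\begin{abstract}
We prove a functional central limit theorem for the jeu de taquin path in the Plancherel-random infinite Young tableau, that is, for the second class particle in Plancherel growth. At time $n$ the path is at distance of order $n^{1/4}$ from its asymptotic line, and the rescaled deviation converges to a Brownian motion with explicit variance. The one-time marginal settles the conjecture of Marciniak and \'Sniady on the Gaussian fluctuations of Schensted insertion. We also show that nearby paths converge jointly to time-inverted coalescing Brownian motions, and we obtain the corresponding limit for bumping routes.
\end{abstract}

\maketitle

\section{Introduction}

Jeu de taquin and Schensted insertion each trace a path through a Young tableau. When the tableau is large and random, one wants to know which curve the path follows and how it fluctuates around that curve. For the Plancherel measure, the limit shape of the diagram was found by Logan--Shepp~\cite{LS} and Vershik--Kerov~\cite{VK}. Romik--\'Sniady~\cite{RS15} proved that the jeu de taquin path is asymptotically a straight line with a random direction, and interpreted it as a second class particle in an exclusion process. In~\cite{RS16} they found the limit curves of bumping routes.

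Fluctuations were studied by Marciniak--\'Sniady~\cite{MS1,MS2} for the last box of a bumping route, the box created by the insertion. They computed cumulants in terms of Kerov's transition measure and proved Gaussian fluctuations under regularity assumptions on the shape. The basic case, insertion into the tableau of an i.i.d.\ word, was left as a conjecture in~\cite{MS1}: the position of the new box should be asymptotically Gaussian on the scale $n^{1/4}$. We know of no earlier limit theorem for the fluctuations of an entire path in the bulk.

\smallskip
In this paper we prove this conjecture as the one-time marginal of a functional limit theorem. We treat both kinds of path, and several paths in the same tableau. Our starting point is the method by which Osada--Suzuki~\cite{OS} locate a tagged particle in the infinite Dyson model.

\bigskip
\paragraph{\bf Main results}
Rows are numbered from the top, and the box in row $i$ and column $j$ has \emph{content} $j-i$. Let $w_1,w_2,\ldots$ be independent and uniform on $(0,1)$. Let $\lambda_n$ be the Robinson--Schensted shape of $(w_1,\ldots,w_n)$ and $Q_n$ its recording tableau. The $Q_n$ increase to the Plancherel-random infinite tableau $Q$. The \emph{jeu de taquin path} from a box moves at each step to the right or lower neighbour, whichever has the smaller entry. Its position at time $n$ is its last box with entry at most $n$.

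The direction of the path from the corner is determined by the first letter of the word~\cite{RS15}. To prescribe it, we put a deterministic letter in front. For $z\in(0,1)$, define
$$
x_n(z)\defi\text{the content of the box by which the shape of $(1-z,w_1,\ldots,w_n)$ exceeds }\lambda_n .
$$
This variable has two classical interpretations, recalled in Section~\ref{s:jdt}. It is the position at time $n+1$ of the path from the corner for the word $(1-z,w_1,w_2,\ldots)$. For fixed $n$, it also has the law of the content of the box created by inserting $z$ into the insertion tableau of $(w_1,\ldots,w_n)$.

For $|u|\le2$, put
$$
f(u)\defi\frac{\sqrt{4-u^2}}{2\pi},\qquad F(u)\defi\int_{-2}^uf(s)\dd s,\qquad \cE(u)\defi\frac{(4-u^2)^{3/2}}{12\pi}.
$$
Outside $[-2,2]$ we set $f=\cE=0$, and $F$ is the semicircle distribution function on $\R$.

\begin{thm}[CLT for the jeu de taquin path]\label{t:A}
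Fix $z\in(0,1)$. Let $u=F^{-1}(z)$ and $\sigma_u^2\defi\frac\pi3\sqrt{4-u^2}$. As $N\to\infty$,
$$
\frac{x_{\lceil Nt^2\rceil}(z)-ut\sqrt N}{N^{1/4}}\ \Longrightarrow\ \sigma_uB(t)
$$
locally uniformly in $t\in[0,\infty)$, where $B$ is a standard Brownian motion. In particular, the content of the box created by inserting $z$ into the insertion tableau of $(w_1,\ldots,w_N)$, centred by $u\sqrt N$ and divided by $N^{1/4}$, converges to $\mathcal N(0,\sigma_u^2)$.
\end{thm}

Integrating over $z$ gives the limit $\sigma_UB$ for the path from the corner of $Q$ itself, centred along its own direction $U=F^{-1}(1-w_1)$, with $B$ independent of $U$. The row and column of the box are treated in Remark~\ref{r:coord}.

Let $(\beta_a)_{a\in\R}$ be coalescing standard Brownian motions with $\beta_a(0)=a$. They move independently until they meet, and together afterwards.

\begin{thm}[Multi-path scaling limit]\label{t:B}
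Let $z,u$ be as above, fix $a_1,\ldots,a_k\in\R$, and put $z_l=z+a_lN^{-1/4}$. Then
$$
\left(\frac{x_{\lceil Nt^2\rceil}(z_l)-ut\sqrt N}{N^{1/4}}\right)_{l\le k}
\Longrightarrow
\left(\frac t{f(u)}\,\beta_{a_l}\!\Big(\frac{\cE(u)}t\Big)\right)_{l\le k}
$$
locally uniformly in $t\in[0,\infty)$, where the right-hand side is $0$ at $t=0$.
\end{thm}

For integers $0\le m\le n$, let $b_n(m)$ be the content of the box created by inserting $m+\frac12$ into $Q_n$. As $n$ runs from $m$ to $N$, these boxes run through the \emph{bumping route} of $m+\frac12$ in $Q_N$.

\begin{thm}[Scaling limit for bumping routes]\label{t:C}
Fix $z\in(0,1)$. For $t\in(z,1]$, put $u_t\defi F^{-1}(z/t)$ and $v(t)\defi t^{3/2}\cE(u_t)$. Let $m_1,\ldots,m_k$ be integers depending on $N$ with $N^{-3/4}(m_l-zN)\to a_l$. Then
$$
\left(\frac{b_{\lfloor Nt\rfloor}(m_l)-u_t\sqrt{Nt}}{N^{1/4}}\right)_{l\le k}
\Longrightarrow
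\left(\frac{\beta_{a_l}(v(t))}{\sqrt t\,f(u_t)}\right)_{l\le k}
$$
locally uniformly in $t\in(z,1]$.
\end{thm}

The standardised insertion tableau of $(w_1,\ldots,w_N)$ has the law of $Q_N$ and is independent of the order statistics of the word. The rank of $z$ in the word is $zN+O_{\PP}(\sqrt N)$. Hence the case $a_1=0$ also describes the route of a real letter $z$, which is the setting of~\cite{RS16}.

\smallskip
\paragraph{\bf Ideas of the proofs.}
In~\cite[Section~4]{OS}, preservation of order gives an exact identity between the current and a counting function evaluated at the tagged particle. Rigidity of the configuration then allows the counting function to be inverted. It is therefore enough to prove the multi-time limit for the counting variable. We follow this scheme.

The count to use here is not the number of particles, because a second class particle crosses the other particles. It does not cross the paths $x_n(z)$. Thus, for any jeu de taquin path $y_n$ in $Q$, the \emph{threshold}
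$$
\tau=\mathrm{Leb}\{z:x_n(z)<y_n\}
$$
does not depend on $n$. Lemma~\ref{l:identity} gives
$$
\E[\tau\mid Q_n]=K_{\lambda_n}(y_n),
$$
where $K_\lambda$ is the distribution function of Kerov's transition measure. So $K_{\lambda_n}$ takes the place of the counting function, and its value along the path is a martingale.

To invert $K_{\lambda_n}$ we need the diagram to be rigid on a scale below $n^{1/4}$. The bound of a variance by the mean just fails to give this. As in~\cite[Section~3.3]{OS}, we use the Hilbert--Schmidt norm of a commutator with the determinantal projection. The result is $K_{\lambda_n}(s)=F(s/\sqrt n)+O(n^{-3/10})$; see Proposition~\ref{p:rigid} and Lemma~\ref{l:regular}.

In place of the cumulant expansion of~\cite{OS}, we use the martingale structure. The conditional variance of $\tau$ is explicit and asymptotically deterministic. This determines the quadratic variation, without any ergodic theorem for the environment seen from the path. A box added far from a path has little effect on its martingale, so separated paths move independently. Proposition~\ref{p:mart} turns these facts into convergence to coalescing Brownian motions. Finally, we trap $x_n(z)$ between such paths. This is what gives the result for every fixed $z$. Bumping routes are treated in the same way, with time reversed.

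\smallskip
\paragraph{\bf Further literature}
The threshold, the computation of its moments by inserting decreasing letters, and the variance formula of Lemma~\ref{l:two} are due to Marciniak--\'Sniady~\cite{MS1,MS2}. We include the short derivation. Gaussian fluctuations of the diagram itself were obtained by Kerov and Ivanov--Olshanski~\cite{IO} globally, and by Bogachev--Su~\cite{BS} pointwise. Bumping routes near the first column have a Poisson limit~\cite{MMS}, and limit curves of sliding paths in square tableaux were found in~\cite{MaS}. Coalescing Brownian motions and their duality go back to Arratia~\cite{A} and T\'oth--Werner~\cite{TW}. Trapping a path between dual paths is a standard device in the theory of the Brownian web~\cite{FINR,SSS}.

\subsection*{Declaration of AI Use}
This manuscript, including its proofs, was produced by an AI system.

\subsection*{Notation}
We identify the addable and removable boxes of a diagram with their contents. These are distinct integers and they alternate, so two addable contents differ by at least $2$. For a sequence $(M_i)$ we write $\Delta M_i=M_{i+1}-M_i$. The constant $C$ may change from line to line and never depends on $n$ or $N$.

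\section{Asymptotics for the variance of the threshold}

\subsection{The transition measure and the threshold}
The sequence $(\lambda_n)$ is a Markov chain, called Plancherel growth. Given $\lambda_n=\lambda$, the next box is $x$ with probability $p_\lambda(x)$, and the last box added was $y$ with probability $q_\lambda(y)$. Kerov's formulas~\cite{K93,K00} read
\begin{equation}\label{e:G}
G_\lambda(\zeta)\defi\frac{\prod_y(\zeta-y)}{\prod_x(\zeta-x)}=\sum_x\frac{p_\lambda(x)}{\zeta-x},
\qquad
\frac1{G_\lambda(\zeta)}=\zeta-n\sum_y\frac{q_\lambda(y)}{\zeta-y}.
\end{equation}
Here $x$ runs over addable boxes and $y$ over removable boxes. Adding a box $c$ gives
\begin{equation}\label{e:add}
G_{\lambda+c}(\zeta)=G_\lambda(\zeta)\,\frac{(\zeta-c)^2}{(\zeta-c)^2-1}.
\end{equation}
For $s\in\R$ and removable $y$, define
$$
K_\lambda(s)\defi\sum_{x<s}p_\lambda(x),\qquad
V_\lambda(y)\defi\sum_{c<y<x}\frac{p_\lambda(c)p_\lambda(x)}{x-c+1}.
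$$

We use the row bumping lemma~\cite[Section~1.1]{Fu} in the following form. If $z$ and then $z'\ne z$ are inserted into a tableau, the second new box has smaller content than the first if and only if $z'<z$.

\begin{lem}\label{l:threshold}
Let $T$ be a tableau with distinct entries and $y$ a removable box. Let $\tau$ be the letter ejected by reverse insertion from $y$. Inserting a new letter $z$ into $T$ creates a box of content less than $y$ if and only if $z<\tau$.
\end{lem}

\begin{proof}
The tableau $T$ is obtained from a smaller one by inserting $\tau$, and this insertion creates $y$. Apply the row bumping lemma to $\tau$ and $z$.
\end{proof}

\begin{lem}\label{l:two}
Let $c_1,c_2$ be two consecutive steps of Plancherel growth from $\lambda$, and let $y$ be removable in $\lambda$. Then
$$
\PP(c_1<y)=K_\lambda(y),\qquad 2\,\PP(c_2<c_1<y)=K_\lambda(y)^2+V_\lambda(y).
$$
\end{lem}

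\begin{proof}
The first identity is the definition. Write $p=p_\lambda$. By~\eqref{e:add}, the measure $p_{\lambda+c}$ gives an old box $x<c$ the mass $p(x)\big(1+\frac1{(c-x)^2-1}\big)$, and gives $c-1$ the mass $-\frac12G_\lambda(c-1)$. Expand $G_\lambda(c-1)$ by~\eqref{e:G} and use $\frac1{d^2-1}-\frac1{2(d-1)}=-\frac1{2(d+1)}$. This gives
$$
\PP(c_2<c\mid c_1=c)=\sum_{x<c}p(x)+\frac{p(c)}2+\frac12\sum_{x\ne c}\frac{\operatorname{sgn}(x-c)\,p(x)}{|x-c|+1}.
$$
Multiply by $2p(c)$ and sum over $c<y$. The first two terms give $K_\lambda(y)^2$. In the last term, the pairs with $x<y$ cancel by antisymmetry, and the remaining pairs give $V_\lambda(y)$.
\end{proof}

\subsection{Rigidity of the Plancherel diagram}
For $k\in\Z$, let $H_\lambda(k)$ be the number of boxes of $\lambda$ with content $k$, and interpolate linearly between integers. The limit shape is
$$
\bar H_n(s)\defi\E(A-|s|)_+,\qquad A\defi2\sqrt n\cos\Phi,
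$$
with $\Phi$ uniform on $[0,\pi]$.

\begin{defs}
A diagram $\lambda$ with $n$ boxes is \emph{regular} if its first row and first column have length at most $3\sqrt n$, and
$$
\sup_s|H_\lambda(s)-\bar H_n(s)|\le h_n\defi n^{19/100}.
$$
\end{defs}

\begin{prop}\label{p:rigid}
We have $\PP(\lambda_n\text{ is not regular})\le C\exp(-n^{1/30})$.
\end{prop}

\begin{proof}
First let the number of boxes be Poisson with mean $n$. Let $\ell_i$ denote the length of row $i$. By~\cite{BOO,J}, the set $\{\ell_i-i\}_{i\ge1}\subset\Z$ is determinantal. Its kernel is the orthogonal projection
$$
\mathsf P(a,b)=\sum_{j\ge1}J_{a+j}J_{b+j},\qquad (a-b)\mathsf P(a,b)=\sqrt n\,(J_aJ_{b+1}-J_{a+1}J_b),
$$
where $J_a=J_a(2\sqrt n)$ is the Bessel function and $\sum_aJ_a^2=1$. For $k\ge0$, $H_\lambda(k)$ is the number of points in $[k,\infty)$. Negative $k$ are covered by transposition.

\smallskip
\noindent\emph{Step 1: the mean.}
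We have $\E H_\lambda(k)=\E(Y-k)_+$, where $\PP(Y=a)=J_a^2$. The variables $Y$ and $A$ are centred. By Neumann's addition formula, their characteristic functions at $\phi$ are the values of the Bessel function of order zero at $4\sqrt n\sin(\phi/2)$ and $2\sqrt n\,\phi$. That function is $1$-Lipschitz, so the two differ by at most $\min\{2,\sqrt n|\phi|^3\}$. Since $|s|=\pi^{-1}\int_\R(1-\cos\phi s)\phi^{-2}\dd\phi$, we obtain
$$
|\E H_\lambda(k)-\bar H_n(k)|\le\int_\R\frac{\min\{2,\sqrt n|\phi|^3\}}{\phi^2}\dd\phi\le Cn^{1/6}.
$$

\noindent\emph{Step 2: the variance.}
The commutator of $\mathsf P$ with the position operator has squared Hilbert--Schmidt norm
$$
\sum_{a,b}(a-b)^2\mathsf P(a,b)^2\le4n.
$$
Also $\sum_b\mathsf P(a,b)^2\le1$ for each $a$. Separating the pairs with $a-b\le\ell$ from the others, with $\ell=n^{1/3}$, gives
$$
\Var H_\lambda(k)=\sum_{b<k\le a}\mathsf P(a,b)^2\le\ell+\frac{4n}{\ell^2}=5n^{1/3}.
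$$

\noindent\emph{Step 3: conclusion.}
The count $H_\lambda(k)$ is a sum of independent Bernoulli variables~\cite{HKPV}. Bernstein's inequality gives
$$
\PP\big(|H_\lambda(k)-\bar H_n(k)|>h_n/2\big)\le C\exp(-n^{1/25}).
$$
Conditioning on having exactly $n$ boxes multiplies this by at most $C\sqrt n$. We sum over $|k|\le n$, since both profiles vanish for larger $|k|$, and we use that both are $1$-Lipschitz.

Finally, the expected number of increasing subsequences of length $k$ in $(w_1,\ldots,w_n)$ is at most $(e^2n/k^2)^k$. As $e^2<9$, the first row or column exceeds $3\sqrt n$ with probability exponentially small in $\sqrt n$.
\end{proof}

\begin{lem}\label{l:regular}
Let $n$ be large and let $\lambda$ be regular with $n$ boxes.
\begin{enumerate}
\item[(a)] For every $s$, $|K_\lambda(s)-F(s/\sqrt n)|\le n^{-3/10}$. Every number in $[0,1]$ is within $2n^{-3/10}$ of $K_\lambda(y)$ for some removable $y$.
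\item[(b)] An interval of length $\ell\ge n^{1/5}$ has $p_\lambda$-mass and $q_\lambda$-mass at most $C\ell/\sqrt n$.
\item[(c)] Let $y$ be removable, and let $\lambda'$ be obtained by adding or removing a box $c$ with $|c-y|\ge n^{1/5}$. Then
$$
|K_{\lambda'}(y)-K_\lambda(y)|\le\frac C{\sqrt n\,|c-y|}.
\qquad\text{Moreover,}\qquad
\sum_{|c-y|\ge n^{1/5}}\frac{p_\lambda(c)+q_\lambda(c)}{|c-y|^2}\le Cn^{-7/10}.
$$
\end{enumerate}
\end{lem}

\begin{proof}
Put $\bar G(\zeta)=\int f(s)(\zeta-s\sqrt n)^{-1}\dd s$. For $\zeta=s+i\eta$ with $\eta>0$, we have $1/\bar G=\zeta-n\bar G$ and $|\bar G|\le\min\{n^{-1/2},\eta^{-1}\}$. Multiplying~\eqref{e:add} over the boxes of $\lambda$ gives
$$
\zeta G_\lambda(\zeta)=\exp\int_\R\frac{H_\lambda(x)}{(\zeta-x)^2}\dd x.
$$
The same identity holds for $\bar G$ and $\bar H_n$. To see this, integrate by parts twice and use $\E\log(\zeta-A)=-\log\bar G(\zeta)$. Therefore
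\begin{equation}\label{e:local}
\big|\log\big(G_\lambda(\zeta)/\bar G(\zeta)\big)\big|\le\pi h_n/\eta.
\end{equation}

Let $\eta\ge h_n$. Then $p_\lambda([s-\eta,s+\eta])\le2\eta|G_\lambda(\zeta)|\le C\eta/\sqrt n$. If also $|s|\le4\sqrt n$ and $\eta\le\sqrt n$, then $|\zeta-1/G_\lambda(\zeta)|\le C\sqrt n$. The second formula in~\eqref{e:G} now gives the same bound for $q_\lambda$. Since $q_\lambda$ is supported in $[-3\sqrt n,3\sqrt n]$, this proves~(b).

For (a), we use
$$
\sum_xp_\lambda(x)\arg(s+ih_n-x)=\frac\pi2-\int_{h_n}^\infty\operatorname{Re}G_\lambda(s+i\eta)\dd\eta
$$
and its analogue for $\bar G$. By~\eqref{e:local}, the two right-hand sides differ by at most
$$
C\int_{h_n}^\infty\frac{h_n}\eta\min\{n^{-1/2},\eta^{-1}\}\dd\eta\le\frac{Ch_n\log n}{\sqrt n}.
$$
The function $\pi^{-1}\arg(s+ih_n-x)$ differs from $\1_{\{x\ge s\}}$ by at most $\min\{1,h_n/|x-s|\}$. Under either measure, the integral of this error is at most $Ch_n\log n/\sqrt n$, by the mass bound on dyadic intervals. This proves the first assertion of (a). The second follows because every atom of $p_\lambda$ then has mass at most $2n^{-3/10}$.

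For (c), consider the side of $y$ that does not contain $c$. By~\eqref{e:add}, no atom is created there, and each atom $p_\lambda(x)$ changes by at most $2p_\lambda(x)/(x-c)^2$. These $x$ satisfy $|x-c|\ge|c-y|$. Both bounds follow from (b) by summing over dyadic distances.
\end{proof}

\subsection{The variance asymptotic}

\begin{prop}\label{p:var}
Uniformly over regular $\lambda$ with $n$ boxes and removable $y$,
$$
\sqrt n\,V_\lambda(y)=\cE(y/\sqrt n)+o(1),\qquad n\to\infty.
$$
\end{prop}

\begin{proof}
Split the sum defining $V_\lambda(y)$ according to $d=x-c$. By Lemma~\ref{l:regular}(b), the pairs with $d\le n^{1/5}$ contribute $O(n^{-3/5})$. For $\ell\ge n^{1/5}$, those with $\ell<d\le2\ell$ contribute $O(\ell/n)$. So all pairs with $d\le\delta\sqrt n$ contribute $O(\delta n^{-1/2}+n^{-3/5})$. On the remaining pairs, the rescaled kernel is bounded and Lemma~\ref{l:regular}(a) applies. Letting $\delta\downarrow0$, we find that $\sqrt n\,V_\lambda(y)-I(y/\sqrt n)\to0$ uniformly, where
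$$
I(u)\defi\iint_{s<u<s'}\frac{f(s)f(s')}{s'-s}\dd s\dd s'.
$$
Replace $s'-s$ by $s'-s+\eps$, differentiate in $u$, and let $\eps\downarrow0$. This gives
$$
I'(u)=-f(u)\,\mathrm{p.v.}\!\int\frac{f(s)}{u-s}\dd s=-\frac u2f(u)=\cE'(u).
$$
Since $I(-2)=\cE(-2)=0$, we conclude that $I=\cE$.
\end{proof}

Note that $\cE(u)$ is a continuous function of $F(u)\in[0,1]$. By Lemma~\ref{l:regular}(a), the limit in Proposition~\ref{p:var} can therefore be read off from $K_\lambda(y)$.

\section{CLT for the threshold martingales}

We use the following properties of the Brownian web and its dual; see~\cite{FINR} and~\cite[Section~2]{SSS}. There are two random compact families of paths, running forward and backward in a time variable $r$. From each deterministic point there is almost surely exactly one path of each family. The paths of either family from deterministic points are coalescing Brownian motions. No forward path crosses a backward path. Compactness makes the paths equicontinuous on bounded sets. We realise $\beta_a$ as the forward path from position $a$ at time $0$.

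\subsection{A martingale criterion}
For each $N$, let $(\cH_i)_{i\ge0}$ be a finite or infinite filtration. Let $(r_i)$ be a deterministic, strictly decreasing \emph{clock} whose last value or limit is $0$, with $\max_i|\Delta r_i|\to0$ as $N\to\infty$. Let $i(r)$ be the first index with $r_i\le r$.

Fix finitely many distinct points $(\xi_j,\rho_j)$ with $0<\rho_j\le r_0$, and put $i_j=i(\rho_j)$. Let $\theta^j$ be bounded random variables, measurable with respect to $\bigvee_i\cH_i$. Define
$$
M^j_i\defi\E[\theta^j\mid\cH_i]\quad(i\ge i_j),\qquad M^j(r)\defi M^j_{i(r)}\quad(0<r\le\rho_j),\qquad M^j(0)\defi\theta^j.
$$

\begin{prop}\label{p:mart}
Suppose that the following hold as $N\to\infty$, for all $j$ and all $l\ne j$.
\begin{enumerate}
\item[(i)] $M^j_{i_j}\to\xi_j$ in probability.
\item[(ii)] Both $\sup_{i\ge i_j}|\Var(\theta^j\mid\cH_i)-r_i|$ and $\sup_{i\ge i_j}|\Delta M^j_i|$ tend to $0$ in $L^2$.
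\item[(iii)] There is an event in $\cH_{i_j\vee i_l}$ on which $\theta^j\le\theta^l$ and off which $\theta^j\ge\theta^l$.
\item[(iv)] There are events $\mathsf N^j_i$ such that $S^j\defi\sum_i(\Delta M_i^j)^2\1_{(\mathsf N^j_i)^c}\to0$ in probability. For each $\eps>0$, with probability tending to one, $\mathsf N^j_i\cap\mathsf N^l_i$ fails at every $i\ge i_j\vee i_l$ with $|M^j_i-M^l_i|>\eps$.
\end{enumerate}
Then the processes $M^j$ converge jointly in law, uniformly on $[0,\rho_j]$, to the backward paths $\gamma_j$ started from position $\xi_j$ at time $\rho_j$.
\end{prop}

\begin{proof}
\noindent\emph{Step 1: one martingale.}
Drop the superscript $j$. Let $A_i$ be the predictable quadratic variation of $M$ accumulated between $i_j$ and $i$. Put
$$
D_i\defi A_i-(r_{i_j}-r_i),\qquad Z_i\defi\E[D_\infty-D_i\mid\cH_i]=\Var(\theta\mid\cH_i)-r_i,
$$
where $\infty$ denotes the terminal index. Since $M$ is bounded, $D_\infty\in L^2$. We have
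$$
D_\infty^2=\sum_i\Delta D_i\big((D_\infty-D_i)+(D_\infty-D_{i+1})\big),
$$
and $\Delta D_i$ is $\cH_i$-measurable. This yields Meyer's energy identity and the bound
$$
\E D_\infty^2=\E\sum_i\Delta D_i\,(Z_i+Z_{i+1})\le2\,\big\|\sup_i|Z_i|\big\|_{L^2}\big(\|D_\infty\|_{L^2}+2r_{i_j}\big).
$$
Here we used $\sum_i|\Delta D_i|\le A_\infty+r_{i_j}=D_\infty+2r_{i_j}$. By (ii), $D_\infty\to0$ in $L^2$. Doob's inequality for the martingale $D_i+Z_i$ then gives $\sup_i|D_i|\to0$ in $L^2$. By the martingale functional central limit theorem~\cite[Theorem~7.1.4]{EK}, $M^j$ converges to a Brownian motion run backward from $(\xi_j,\rho_j)$.

\smallskip
\noindent\emph{Step 2: the joint law.}
The family is jointly tight by Step~1. Let $(W^j)$ be a subsequential limit, each component being constant before its starting time. The increments of the $M^j$ are bounded in $L^2$, so the $W^j$ are continuous martingales in their joint filtration, with $r$ decreasing. By the jump bound in (ii), the quadratic covariations converge together with the processes~\cite[Section~VI.6]{JS}.

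Write $[M^j]=\sum_i(\Delta M_i^j)^2$, whose mean is bounded by (ii). By (iv) and Cauchy--Schwarz, with probability tending to one,
$$
\sum_i\1_{\{|M^j_i-M^l_i|>\eps\}}|\Delta M^j_i\,\Delta M^l_i|\le(S^j[M^l])^{1/2}+(S^l[M^j])^{1/2}.
$$
The right-hand side tends to $0$ in probability. Hence $\langle W^j,W^l\rangle$ is constant while $W^j\ne W^l$.

At the later of the two starting times, $W^j-W^l$ is almost surely nonzero. By (iii), it does not change sign afterwards. A non-negative continuous martingale stays at zero once it reaches zero, so the two paths coincide after they meet. L\'evy's characterisation, applied between successive starting and meeting times, identifies $(W^j)$ as coalescing Brownian motions.
\end{proof}

\subsection{Transfer to the dual paths}
Fix $R>0$. Choose a countable set $\{(\xi_j,\rho_j)\}\subset\R\times(0,R]$ that is dense there and contains a dense subset of $\R\times\{R\}$.

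\begin{lem}\label{l:dual}
Suppose that the conclusion of Proposition~\ref{p:mart} holds for every finite subfamily of these points. Let $a_1,\ldots,a_k\in\R$, and let $Y^1,\ldots,Y^k$ be random step functions on $(0,R]$, depending on $N$. Assume that for all $j,l$ and $\eps>0$, with probability tending to one,
\begin{equation}\label{e:trap}
\begin{aligned}
\theta^j>a_l+\eps\ &\text{ implies }\ Y^l\le M^j+\eps\ \text{ on }[\eps,\rho_j],\\
\theta^j<a_l-\eps\ &\text{ implies }\ Y^l\ge M^j-\eps\ \text{ on }[\eps,\rho_j].
\end{aligned}
\end{equation}
Then $(Y^l)_{l\le k}\Longrightarrow(\beta_{a_l})_{l\le k}$ locally uniformly on $(0,R]$.
\end{lem}

\begin{proof}
By Skorokhod's theorem, we may assume that each $M^j$ converges uniformly to $\gamma_j$ almost surely. We carry the $Y^l$ to the new space through their conditional law given the $M^j$. Every subsequence has a further subsequence along which, almost surely, \eqref{e:trap} holds eventually for all $j,l$ and rational $\eps$. We work along it.

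Fix $l$ and $\eps>0$, and write $\beta=\beta_{a_l}$. By equicontinuity there is a random $\delta>0$ with the following property. Over a time $\delta$, the path $\beta$ varies by less than $\eps$, and so does every backward path started within distance $\eps$ of the graph of $\beta$ over $[0,R]$. Choose finitely many $j$ such that
$$
\beta(\rho_j)<\xi_j<\beta(\rho_j)+\eps
$$
and the intervals $[\rho_j-\delta,\rho_j]$ cover $[\eps,R]$.

Since $\gamma_j$ does not cross $\beta$, we have $\gamma_j(0)\ge a_l$. Equality has probability zero for every $j$. Thus the first line of~\eqref{e:trap} applies with a small enough rational parameter. It gives $Y^l\le\beta+4\eps$ on $[\eps,R]$ for large $N$. The lower bound is symmetric.
\end{proof}

\section{CLT for the jeu de taquin path}\label{s:jdt}

\subsection{The threshold of a path and an exact identity}
We need two theorems of Sch\"utzenberger; see~\cite[Section~3.9]{Sa} and~\cite[Appendix~A]{Fu}.

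First, deleting the first letter of a word changes its recording tableau by a jeu de taquin slide from the corner. This identifies $x_n(z)$ with the position of a jeu de taquin path. In particular, $|x_{n+1}(z)-x_n(z)|\le1$.

Second, reversing a word and replacing each letter $w$ by $1-w$ preserves the shape, and acts on the recording tableau by an involution. So $x_n(z)$ is the content of the box created by inserting $z$ into the insertion tableau $P_n^*$ of $(1-w_n,\ldots,1-w_1)$. The recording tableau of this reversed word generates $\cF_n\defi\sigma(Q_n)$.

Let $y_m$ be a removable box of $\lambda_m$, chosen $\cF_m$-measurably. Let $(y_n)_{n\ge m}$ be the jeu de taquin path from it in $Q$. The path moves to the new box of $\lambda_{n+1}$ if that box is adjacent to $y_n$, and otherwise it stays. Thus $y_n$ is always removable in $\lambda_n$.

\begin{lem}\label{l:identity}
There is a random $\tau\in(0,1)$ such that, for all $n\ge m$ and all $z\notin\{1-w_i\}_{i\ge1}$,
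\begin{equation}\label{e:order}
x_n(z)<y_n\quad\Longleftrightarrow\quad z<\tau.
\end{equation}
Moreover, for $n\ge m$,
\begin{equation}\label{e:moments}
\E[\tau\mid\cF_n]=K_{\lambda_n}(y_n),\qquad\Var(\tau\mid\cF_n)=V_{\lambda_n}(y_n).
\end{equation}
\end{lem}

\begin{proof}
For each $n$, Lemma~\ref{l:threshold} applied to $P_n^*$ gives a threshold for which~\eqref{e:order} holds. To see that it does not depend on $n$, we show that $x_n=x_n(z)$ and $y_n$ never change order.

They are never equal, because one is addable and the other removable. Each moves by at most one. So a change from $y_n<x_n$ to $x_{n+1}<y_{n+1}$ requires the new box to be $c=y_n+1$, and requires $x_{n+1}=c-1$. But $G_{\lambda_n}(c-1)=0$, so by~\eqref{e:add} the content $c-1$ is not addable in $\lambda_{n+1}$. The opposite change is excluded in the same way.

Now insert two further independent uniform letters $z',z''$ into $P_n^*$, creating boxes $c_1,c_2$. Given $\cF_n$, these are two steps of Plancherel growth from $\lambda_n$. By~\eqref{e:order} and the row bumping lemma,
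$$
\{z'<\tau\}=\{c_1<y_n\},\qquad\{z''<z'<\tau\}=\{c_2<c_1<y_n\}.
$$
Given the word $w$, these events have probabilities $\tau$ and $\tau^2/2$. Lemma~\ref{l:two} gives~\eqref{e:moments}.
\end{proof}

By Propositions~\ref{p:rigid} and~\ref{p:var},
\begin{equation}\label{e:EV}
\E\,\Var(\tau\mid\cF_n)\le Cn^{-1/2}.
\end{equation}
In particular, $\tau$ is measurable with respect to $Q$.

\subsection{Paths started in the bulk}
Fix $z\in(0,1)$ and $u=F^{-1}(z)$. We use the filtration $(\cF_n)$ with the clock $r_n=\cE(u)\sqrt{N/n}$, restricted to $n\ge\delta N$ for a sufficiently small fixed $\delta>0$. Given $(\xi_j,\rho_j)$, let $n_j$ be the first $n$ with $r_n\le\rho_j$. At time $n_j$, start a path $y^j$ from the removable box for which $K_{\lambda_{n_j}}$ is closest to $z+\xi_jN^{-1/4}$. With $\tau^j$ its threshold, put
$$
\theta^j\defi N^{1/4}(\tau^j-z),\qquad\text{so that}\qquad M^j_n=N^{1/4}\big(K_{\lambda_n}(y^j_n)-z\big).
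$$

\begin{prop}\label{p:bulk}
These martingales satisfy the hypotheses of Proposition~\ref{p:mart}.
\end{prop}

\begin{proof}
By Proposition~\ref{p:rigid}, all $\lambda_n$ with $n\ge\delta N$ are regular outside an event of probability $O(N^{-10})$. Since $|\theta^j|\le N^{1/4}$, this event does not affect the $L^2$ estimates in (ii). Condition (i) follows from Lemma~\ref{l:regular}(a). Condition (iii) follows from~\eqref{e:order}, since the thresholds are weakly ordered like the paths at the later starting time.

For (ii), Doob's inequality and~\eqref{e:EV} give $\sup_{n\ge n_j}|K_{\lambda_n}(y^j_n)-z|\to0$ in probability. By~\eqref{e:moments} and Proposition~\ref{p:var},
$$
\Var(\theta^j\mid\cF_n)=\sqrt N\,V_{\lambda_n}(y^j_n)=\sqrt{N/n}\,\big(\cE(u)+o(1)\big)
$$
uniformly in $n\ge n_j$, in probability. These variances are uniformly bounded on the regular event, so the convergence holds in $L^2$. Since $|\Delta y^j_n|\le1$, Lemma~\ref{l:regular}(a) gives $|\Delta M^j_n|\le CN^{1/4-3/10}$ on that event.

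For (iv), let $\mathsf N^j_n$ be the event that the new box of $\lambda_{n+1}$ has content within $n^{1/5}$ of $y^j_n$. Off this event the path does not move. Conditioning on $\cF_n$ and using Lemma~\ref{l:regular}(c), we get
$$
\E S^j\le C\sqrt N\sum_{n\ge\delta N}\big(n^{-17/10}+\PP(\lambda_n\text{ is not regular})\big)\le CN^{-1/5}.
$$
If $\mathsf N^j_n\cap\mathsf N^l_n$ occurs, then $|y^j_n-y^l_n|\le2n^{1/5}$. On the regular event, Lemma~\ref{l:regular}(b) then gives $|M^j_n-M^l_n|\le CN^{-1/20}$.
\end{proof}

\subsection{The path from the corner}
The next bound controls the initial part of the path.

\begin{lem}\label{l:max}
For all $z\in(0,1)$, $m\ge1$ and $\delta>0$, with an absolute constant $C$,
$$
\PP\Big(\sup_{n\ge m}|F(x_n(z)/\sqrt n)-z|>\delta\Big)\le\frac C{\delta^2\sqrt m}.
$$
\end{lem}

\begin{proof}
We may assume that $m$ is large and $m^{-1/4}\le\delta<1$, so that $m^{-3/10}\le\delta/20$. We bound upward deviations, which can occur only if $z+\delta<1$. Downward deviations are treated in the same way.

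Start a path at time $m$ from the removable box for which $K_{\lambda_m}$ is closest to $z+\delta/2$. If $\lambda_m$ is regular, the error is at most $\delta/10$. By Doob's inequality,~\eqref{e:EV} and Proposition~\ref{p:rigid}, the following holds outside an event of probability $C\delta^{-2}m^{-1/2}$. All $\lambda_n$ with $n\ge m$ are regular, and the martingale $K_{\lambda_n}(y_n)$ stays within $\delta/4$ of its initial value. Its limit $\tau$ then exceeds $z$. By~\eqref{e:order}, for all $n\ge m$,
$$
F(x_n(z)/\sqrt n)\le F(y_n/\sqrt n)\le K_{\lambda_n}(y_n)+\delta/20<z+\delta.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
\noindent\emph{Step 1: times bounded away from zero.}
Fix $R>0$. For $r\in(0,R]$, let $n$ be the first index with $r_n\le r$, and put
$$
Y^l(r)\defi N^{1/4}\big(F(x_n(z_l)/\sqrt n)-z\big).
$$
If $\theta^j>a_l$, then $\tau^j>z_l$, and so $x_n(z_l)<y^j_n$ for all $n\ge n_j$. By Lemma~\ref{l:regular}(a), $Y^l\le M^j+CN^{-1/20}$ on the regular event. The reverse inequality holds in the same way when $\theta^j<a_l$. Thus~\eqref{e:trap} holds. Proposition~\ref{p:bulk} and Lemma~\ref{l:dual} give $(Y^l)\Longrightarrow(\beta_{a_l})$.

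The value $r=\cE(u)/t$ corresponds to $n=\lceil Nt^2\rceil$. Since $F'(u)=f(u)>0$, Taylor's formula gives
$$
\frac{x_n(z_l)-ut\sqrt N}{N^{1/4}}=\frac t{f(u)}\,Y^l\Big(\frac{\cE(u)}t\Big)+o_{\PP}(1).
$$
As $R$ is arbitrary, this proves the convergence on compact subsets of $(0,\infty)$.

\smallskip
\noindent\emph{Step 2: small times.}
For $n\le2N^{1/5}$, the bound $|x_n|\le n$ suffices. Fix $\eps,\eta>0$. For each power of two $m\in[N^{1/5},\eps^2N]$, apply Lemma~\ref{l:max} to $z_l$ with
$$
\delta=\min\big\{\tfrac z2,\ \tfrac{1-z}2,\ \eta N^{1/4}m^{-1/2}\big\}.
$$
The exceptional probabilities sum to at most $C(N^{-1/10}+\eps\eta^{-2})$. Off the exceptional events, the local Lipschitz bound for $F^{-1}$ gives
$$
|x_n(z_l)-u\sqrt n|\le C(\eta+\eps)N^{1/4},\qquad 2N^{1/5}\le n\le\eps^2N.
$$
Let $N\to\infty$, then $\eps\downarrow0$, then $\eta\downarrow0$. The limit processes also tend to $0$ as $t\downarrow0$, so the convergence extends to $t=0$.
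\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Take $k=1$ and $a_1=0$ in Theorem~\ref{t:B}. By time inversion, $t\beta_0(\cE(u)/t)$ is a Brownian motion with variance $\cE(u)t$. Moreover $\cE(u)/f(u)^2=\sigma_u^2$. The statement on insertion is the case $t=1$, because $P_N^*$ has the law of the insertion tableau of $(w_1,\ldots,w_N)$.
\end{proof}

\begin{rem}[Row and column]\label{r:coord}
An addable box of content $x$ in row $i$ and column $j$ satisfies $i+j=|x|+2H_\lambda(x)+2$. For regular $\lambda$, this equals $\sqrt n\,\Omega(x/\sqrt n)+O(n^{1/5})$, where $\Omega(u)=\E|2\cos\Phi-u|$. So on the scale $N^{1/4}$, the fluctuation of $i+j$ is that of the content multiplied by $\Omega'(u)=\frac2\pi\arcsin(u/2)$. In particular, the new box has a Gaussian limit supported on the tangent to the limit shape.
\end{rem}

\section{CLT for the bumping route}

We now reveal $Q_N$ from its largest entry downwards, using $\cG_n\defi\sigma(\lambda_n,\ldots,\lambda_N)$. Given $\cG_n$, the tableau $Q_n$ is uniform of shape $\lambda_n$, and the box containing $n$ has law $q_{\lambda_n}$.

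\subsection{Reverse routes and an exact identity}
Let $y_m$ be a removable box of $\lambda_m$, chosen $\cG_m$-measurably. Let $\tau\in\{1,\ldots,m\}$ be the letter ejected by reverse insertion from $y_m$ in $Q_m$. We follow the reverse route as $n$ decreases. Put $y_{n-1}=y_n$ unless the box $y_n$ contains $n$. In that case, move to the last box of the preceding row of $\lambda_{n-1}$, or stop if $y_n$ is in the first row.

Reverse insertion selects in each row the largest entry below the incoming letter. So the route stops exactly at $n=\tau$. For $\tau\le n\le m$, the box $y_n$ is removable in $\lambda_n$, and reverse insertion from it in $Q_n$ ejects the same letter $\tau$. The event $\{\tau\le n\}$ belongs to $\cG_n$, and on its complement $\tau$ is determined by $\cG_n$.

\begin{lem}\label{l:bump}
On $\{\tau\le n\}$, for $0\le m'\le n$, we have $b_n(m')<y_n$ if and only if $m'<\tau$. On the same event, with $K=K_{\lambda_n}(y_n)$ and $V=V_{\lambda_n}(y_n)$,
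\begin{equation}\label{e:bump}
\E[\tau\mid\cG_n]=(n+1)K,\qquad\Var(\tau\mid\cG_n)=(n+1)(n+2)V-(n+1)K(1-K),
\end{equation}
and
\begin{equation}\label{e:next}
\E[\tau\mid\cG_{n-1}]=nK_{\lambda_{n-1}}(y_n+\tfrac12).
\end{equation}
\end{lem}

\begin{proof}
The first assertion is Lemma~\ref{l:threshold}. Replace the entries of $Q_n$ by the order statistics of $n$ independent uniform variables, and insert two further independent uniform letters. Given $\cG_n$, the two new boxes are steps of Plancherel growth.

Given $Q_n$, the first letter lies below the $\tau$th order statistic with probability $\frac\tau{n+1}$. Both letters do so with probability $\frac{\tau(\tau+1)}{(n+1)(n+2)}$. By Lemma~\ref{l:two} and the row bumping lemma, the $\cG_n$-conditional means of these two quantities are $K$ and $K^2+V$. This gives~\eqref{e:bump}.

If the route does not stop at $n$, the addable boxes of $\lambda_{n-1}$ with content less than $y_{n-1}$ are exactly those with content at most $y_n$. Then~\eqref{e:next} follows from~\eqref{e:bump}. If the route stops, both sides of~\eqref{e:next} equal $n$.
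\end{proof}

\subsection{Proof of the scaling limit}

\begin{proof}[Proof of Theorem~\ref{t:C}]
\noindent\emph{Step 1: the clock.}
Using $\cE'(u)=-uf(u)/2$ and $F(u_t)=z/t$, we find
$$
v'(t)=\tfrac12\sqrt t\,g(u_t),\qquad g(u)\defi3\cE(u)+uF(u).
$$
The function $g$ is clearly positive on $[0,2)$. It is also positive on $(-2,0)$, because $g(-2)=0$ and $g'=F-uf/2>0$ there. Hence $v$ is continuous and strictly increasing on $(z,1]$, with $v(z+)=0$.

Put $n_*=\lfloor zN\rfloor+1$. We use the filtration $\cG_N,\cG_{N-1},\ldots,\cG_{n_*},\sigma(Q_N)$. The clock is $v(n/N)$ at $\cG_n$ and $0$ at the last step. All $\lambda_n$ with $n_*\le n\le N$ are regular outside an event of probability $O(N^{-10})$, which is negligible as before.

Let $R=v(1)$. Given $(\xi_j,\rho_j)$ with $\rho_j\le R$, let $n_j$ be the largest $n\le N$ with $v(n/N)\le\rho_j$. Start a reverse route $y^j$ at time $n_j$ from the removable box for which $(n_j+1)K_{\lambda_{n_j}}$ is closest to $zN+\xi_jN^{3/4}$. Put
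$$
\theta^j\defi N^{-3/4}(\tau^j-zN).
$$

\noindent\emph{Step 2: the hypotheses of Proposition~\ref{p:mart}.}
Condition (i) follows from Lemma~\ref{l:regular}(a). For (iii), consider the later of the two starting times. If neither route has stopped, their thresholds are weakly ordered like their positions, by Lemma~\ref{l:bump}. If one has stopped, its threshold is the larger one.

By~\eqref{e:bump}, Proposition~\ref{p:var} and Doob's inequality, $\E[\tau^j\mid\cG_n]=zN+O_{\PP}(N^{3/4})$ uniformly in $n\le n_j$. The same holds for $\tau^j$ itself. On $\{\tau^j\le n\}$ we therefore have $K_{\lambda_n}(y^j_n)=zN/n+o_{\PP}(1)$, and so
$$
\Var(\theta^j\mid\cG_n)=v(n/N)+o_{\PP}(1)
$$
uniformly in $n_*\le n\le n_j$. On $\{\tau^j>n\}$ this remains true: the variance is zero, and $n/N\le z+o_{\PP}(1)$. The variances are bounded on the regular event, so the convergence holds in $L^2$. In particular, the last increment, from $\cG_{n_*}$ to $\sigma(Q_N)$, tends to $0$ in $L^2$. By~\eqref{e:bump}, \eqref{e:next} and Lemma~\ref{l:regular}(a), every other increment is at most $CN^{7/10-3/4}$ on the regular event. This proves (ii).

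For (iv), take $\mathsf N^j$ to be empty at the last step. At the step from $n$ to $n-1$, let it be the event that $\tau^j\le n$ and the removed box $c$ is within $n^{1/5}$ of $y^j_n$. A stopped route has zero increments. If the route has not stopped, $\lambda_n$ is regular and $|c-y^j_n|\ge n^{1/5}$, then Lemma~\ref{l:regular}(c) shows that $\E[\tau^j\mid\cG_n]$ changes by at most
$$
\frac{C\sqrt n}{|c-y^j_n|}+1\le\frac{C\sqrt n}{|c-y^j_n|}.
$$
Here we used $|c-y_n^j|\le6\sqrt n$. Averaging over $c$ with law $q_{\lambda_n}$ gives
$$
\E S^j\le CN^{-3/2}\sum_{n\le N}n^{3/10}+o(1)\longrightarrow0.
$$
If the events for $j$ and $l$ both occur, Lemma~\ref{l:regular}(b) shows that the two martingales differ by at most $CN^{-1/20}$ on the regular event.

\smallskip
\noindent\emph{Step 3: transfer to the bumping route.}
For $r=v(t)$ and $n=\lfloor Nt\rfloor$, put
$$
Y^l(r)\defi N^{1/4}\Big(\frac nN\,F\big(b_n(m_l)/\sqrt n\big)-z\Big).
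$$
We need this only for $r\ge\eps$ and large $N$. Then $n/N$ is bounded away from $z$, so $m_l<n$, and $\tau^j\le n$ with probability tending to one. If $\theta^j>a_l+\eps$, then $\tau^j>m_l$ for large $N$. Lemma~\ref{l:bump} gives $b_n(m_l)<y^j_n$, and Lemma~\ref{l:regular}(a) gives $Y^l\le M^j+CN^{-1/20}$. The reverse inequality holds in the same way when $\theta^j<a_l-\eps$. Thus~\eqref{e:trap} holds, and Lemma~\ref{l:dual} yields $(Y^l)\Longrightarrow(\beta_{a_l})$.

On compact subsets of $(z,1]$, $f(u_t)$ is bounded away from zero. Expanding $F$ at $u_t$ gives
$$
\frac{b_n(m_l)-u_t\sqrt{Nt}}{N^{1/4}}=\frac{Y^l(v(t))}{\sqrt t\,f(u_t)}+o_{\PP}(1)
$$
uniformly on such sets. This completes the proof.
\end{proof}

\begin{rem}[Mode of convergence]
Our theorems concern finitely many paths in the locally uniform topology. They show that paths whose limits have coalesced are within $o(N^{1/4})$ of each other. We do not prove that the times of exact coalescence on the lattice converge, nor that the set of all paths converges in the topology of the Brownian web.
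\end{rem}

\begin{thebibliography}{99}

\bibitem{A} R.~Arratia, \emph{Coalescing Brownian motions on the line}, Ph.D. thesis, University of Wisconsin, Madison, 1979.

\bibitem{BS} L.~V.~Bogachev and Z.~Su, Gaussian fluctuations of Young diagrams under the Plancherel measure, \emph{Proc. R. Soc. A} 463 (2007), 1069--1080.

\bibitem{BOO} A.~Borodin, A.~Okounkov and G.~Olshanski, Asymptotics of Plancherel measures for symmetric groups, \emph{J. Amer. Math. Soc.} 13 (2000), 481--515.

\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{FINR} L.~R.~G.~Fontes, M.~Isopi, C.~M.~Newman and K.~Ravishankar, The Brownian web: characterization and convergence, \emph{Ann. Probab.} 32 (2004), 2857--2883.

\bibitem{Fu} W.~Fulton, \emph{Young Tableaux}, Cambridge University Press, 1997.

\bibitem{HKPV} J.~B.~Hough, M.~Krishnapur, Y.~Peres and B.~Vir\'ag, Determinantal processes and independence, \emph{Probab. Surv.} 3 (2006), 206--229.

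\bibitem{IO} V.~Ivanov and G.~Olshanski, Kerov's central limit theorem for the Plancherel measure on Young diagrams, in \emph{Symmetric Functions 2001}, Kluwer, 2002, 93--151.

\bibitem{JS} J.~Jacod and A.~N.~Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.

\bibitem{J} K.~Johansson, Discrete orthogonal polynomial ensembles and the Plancherel measure, \emph{Ann. of Math.} 153 (2001), 259--296.

\bibitem{K93} S.~V.~Kerov, Transition probabilities for continual Young diagrams and the Markov moment problem, \emph{Funct. Anal. Appl.} 27 (1993), 104--117.

\bibitem{K00} S.~V.~Kerov, Anisotropic Young diagrams and Jack symmetric functions, \emph{Funct. Anal. Appl.} 34 (2000), 41--51.

\bibitem{LS} B.~F.~Logan and L.~A.~Shepp, A variational problem for random Young tableaux, \emph{Adv. Math.} 26 (1977), 206--222.

\bibitem{MMS} M.~Marciniak, \L.~Ma\'slanka and P.~\'Sniady, Poisson limit of bumping routes in the Robinson--Schensted correspondence, \emph{Probab. Theory Related Fields} 181 (2021).

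\bibitem{MS1} M.~Marciniak and P.~\'Sniady, Fluctuations of Schensted row insertion, arXiv:2302.03762.

\bibitem{MS2} M.~Marciniak and P.~\'Sniady, Cumulants of threshold for Schensted row insertion into random tableaux, preprint, 2024.

\bibitem{MaS} \L.~Ma\'slanka and P.~\'Sniady, Second class particles and limit shapes of evacuation and sliding paths for random tableaux, \emph{Doc. Math.} 27 (2022).

\bibitem{OS} H.~Osada and K.~Suzuki, The singular Gaussian scaling limit for a tagged particle in the infinite-dimensional Dyson model at $\beta=2$, arXiv:2611.08365.

\bibitem{RS15} D.~Romik and P.~\'Sniady, Jeu de taquin dynamics on infinite Young tableaux and second class particles, \emph{Ann. Probab.} 43 (2015), 682--737.

\bibitem{RS16} D.~Romik and P.~\'Sniady, Limit shapes of bumping routes in the Robinson--Schensted correspondence, \emph{Random Structures Algorithms} 48 (2016), 171--182.

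\bibitem{Sa} B.~E.~Sagan, \emph{The Symmetric Group}, 2nd ed., Springer, 2001.

\bibitem{SSS} E.~Schertzer, R.~Sun and J.~M.~Swart, The Brownian web, the Brownian net, and their universality, in \emph{Advances in Disordered Systems, Random Processes and Some Applications}, Cambridge University Press, 2017, 270--368.

\bibitem{TW} B.~T\'oth and W.~Werner, The true self-repelling motion, \emph{Probab. Theory Related Fields} 111 (1998), 375--452.

\bibitem{VK} A.~M.~Vershik and S.~V.~Kerov, Asymptotics of the Plancherel measure of the symmetric group and the limiting form of Young tableaux, \emph{Soviet Math. Dokl.} 18 (1977), 527--531.

\end{thebibliography}

\end{document}
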